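\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\f}{{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GRT}{GRT_1}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\GC}{\mathsf{GC}_2}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sL}{\mathsf L}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy

\title{A direct construction of the Grothendieck-Teichm\"uller action on quantum BV structures}
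\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of the theorem of Merkulov and Willwacher that the Lie algebra $\grt$ acts, universally and up to homotopy, on solutions of the quantum master equation. The graph cohomology behind this action is computed directly, without associators, formality theorems or the deformation theory of the Gerstenhaber operad.
\end{abstract}
\maketitle

\section{\bf Introduction}

Consider an affine $\Z$-graded manifold $M$ of finite dimension with a constant symplectic form of degree $1$. Its algebra of (polynomial or formal) functions $\f_M$ carries a Batalin-Vilkovisky operator $\Delta$ and a bracket $\{\ ,\ \}$. Put $V:=\f_M[[u]]$, where $u$ has degree $2$. The quantum master equation
$$
u\Delta S+\frac12\{S,S\}=0
$$
is the Maurer-Cartan equation of the dg Lie algebra $(V[1],u\Delta,\{\ ,\ \})$. Its {\em formal solutions} are the degree $2$ solutions $S\in\hbar V[[\hbar]]$, where $\hbar$ has degree $0$.

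Let $\GRT=\exp(\grt)$ be Drinfeld's Grothendieck-Teichm\"uller group \cite{Dr}. We give a new proof of the following theorem of Merkulov and Willwacher \cite{MW}.

\subsection{Main Theorem}
{\em The Lie algebra $\grt$ has an $L_\infty$ action by $L_\infty$ derivations on $(V[1],u\Delta,\{\ ,\ \})$. This action is universal: it factors through an $L_\infty$ morphism from $\grt$ to the graph complex $(\GC[[u]],d_u)$ which does not depend on $M$ and induces an isomorphism $\grt\simeq H^0(\GC[[u]],d_u)$. It integrates to an action of $\GRT$ on the gauge equivalence classes of formal solutions of the quantum master equation.}

\smallskip

The proof in \cite{MW} is a short reduction to Willwacher's theorem \cite{Wi} on the Kontsevich graph complex,
\begin{equation}\label{W}
H^{<0}(\GC)=0,\qquad H^0(\GC)\simeq\grt\ \ \text{as Lie algebras},
\end{equation}
and all of the difficulty lies in \eqref{W}. To get from $\grt$ to graphs, \cite{Wi} expresses the homotopy derivations of the Gerstenhaber operad through graph cohomology and uses Tamarkin's faithful action of $\grt$ on a resolution of that operad \cite{Ta}. Another proof of the vanishing statement uses the cohomology of moduli spaces of curves \cite{CGP1}.

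We use none of these results. In Sect.\ 2 we prove \eqref{W} from the definitions, by showing that both sides of the isomorphism are the first cohomology of the complex of graphs with one leg. In Sect.\ 3 we deduce the Main Theorem; this last step follows \cite{MW}.

The map from graph cocycles to $\grt$ is the zig-zag of \cite{Wi}, and the comparisons of complexes behind it go back to \cite{SW,Tu,TW}. They show that the map is injective, and Naef and Willwacher \cite{NW} recently used them in this way to bound the odd graph cohomology from above. An action of $\grt$ needs two further facts: the map must be onto, and it must respect brackets. Our proofs of these appear to be new, and they are what makes the operadic deformation theory unnecessary. The obstruction to surjectivity lies among graphs with {\em two} legs, and it vanishes because of an easy functional equation in a free Lie algebra. The brackets are compared by a calculation with three external vertices.

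\subsection{Some notation}
The ground field $\K$ has characteristic zero, differentials have degree $+1$, $V[k]^i=V^{i+k}$, and $\odot$ is the graded symmetric product. We take for granted the basic formalism of operads and $L_\infty$ algebras, including homotopy transfer \cite{LV} and the action of $L_\infty$ morphisms on gauge equivalence classes \cite[\S 4]{Ko2}. Beyond this we quote two textbook facts.

\smallskip

(A) The Chevalley-Eilenberg homology of a free Lie algebra $\ff$ vanishes in degrees $\geq2$. That is, the complex $\cdots\to\wedge^3\ff\to\wedge^2\ff\to[\ff,\ff]\to0$ is exact.

\smallskip

(B) Let $W_k^p=(\K^p)^{\otimes k}$, $p\geq 1$, be the space of noncommutative polynomials in $x_1,\dots,x_p$ which are homogeneous of degree $k$. Define $\p:W_k^p\to W_k^{p+1}$ by
$$
\p f=f(x_2,\dots,x_{p+1})+\sum_{i=1}^p(-1)^if(x_1,\dots,x_i+x_{i+1},\dots,x_{p+1})+(-1)^{p+1}f(x_1,\dots,x_p).
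$$
Then $W_0$ is acyclic. For $k\geq1$ the cohomology of $W_k$ is the line spanned by the antisymmetrization of $x_1\cdots x_k\in W_k^k$. (This is the multilinear part of the cohomology of a symmetric coalgebra \cite[\S XVIII.7]{Ka}.)

\section{\bf The Kontsevich graph complex in non-positive degrees}

\subsection{Operads of graphs}\label{graphs}
We recall some definitions from \cite{Ko1,Wi} and fix the signs. Let $\Gra(n)$ be the exterior algebra on generators $e_{ij}=e_{ji}$, $1\leq i\neq j\leq n$, of degree $-1$. Its monomials are graphs on $n$ vertices. These spaces form an operad: to obtain $\Ga\circ_i\Ga'$, replace each $e_{ik}$ in $\Ga$ by the sum of the $e_{jk}$ over the vertices $j$ of $\Ga'$, and multiply by $\Ga'$ on the right.

The spaces $\sP(n):=\bigoplus_k\Gra(n+k)_{\bS_k}[-2k]$ form an operad of graphs with $n$ labelled {\em external} vertices and $k$ unlabelled {\em internal} ones. Such a graph with $l$ edges has degree $2k-l$ and {\em weight} $l-k$. Elements $\ga\in\sP(0)[2]$ and $X\in\sP(1)$ define derivations of the operad $\sP$,
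$$
R_\ga\Ga:=(-1)^{|\ga||\Ga|}\sum_{v\ \mathrm{internal}}\Ga\circ_v\ga,\qquad
\ad_X\Ga:=X\circ_1\Ga-(-1)^{|X||\Ga|}\sum_{i\ \mathrm{external}}\Ga\circ_iX.
$$
The usual Lie bracket of graphs is $[\ga,\ga']=(-1)^{|\ga||\ga'|}R_{\ga'}\ga-R_\ga\ga'$, and associativity of insertion gives $[R_\ga,R_{\ga'}]=-R_{[\ga,\ga']}$.

Let $m\in\sP(0)[2]$ be one half of the edge between two internal vertices, and let $h\in\sP(1)$ be the edge between an external and an internal vertex. Then $[m,m]=0$ and $R_mh=h\circ_1h$, so that
$$
\delta:=R_m-\ad_h
$$
is a differential on $\sP$. Call a graph {\em admissible} if its internal vertices are at least trivalent. On such a graph $\delta$ is the sum of all admissible ways of splitting a new internal vertex off a vertex, with the new edge written first. Indeed, the terms with a univalent internal vertex cancel against $h\circ_1\Ga$, and each edge is subdivided twice, with opposite signs.

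The {\em Kontsevich graph complex} $\GC$ is the dg Lie algebra of series of connected admissible graphs in $\sP(0)[2]$, with the differential $d=[m,\ ]=-\delta$. These graphs have at least four vertices, hence at least three loops. The loop order is a grading with finite dimensional pieces, and in this section we treat homogeneous elements only.

For $n\geq1$ let $\sG(n)\subset\sP(n)$ be spanned by the admissible graphs in which every connected component contains an external vertex. This is a dg suboperad. Removing the external vertices breaks a graph into connected pieces, its {\em blocks}; an edge between external vertices counts as a block. If $\sI(n)$ is the span of the graphs with exactly one block, then gluing along the external vertices gives
$$
\sG(n)=\odot^\bullet\,\sI(n),
$$
with the edgeless graph $1_n$ as the unit. The blocks $e_{ij}$ have weight $1$, all others have weight $\geq2$, and $\sI(n)$ is finite dimensional in each weight.

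Give $\sG(n)$ the coproduct which divides the blocks into two sets in all ways, so that $\sI(n)$ is the space of primitive elements. A splitting or an insertion merges the blocks that it connects and leaves the others separate. Hence $\delta$ and $R_\ga$, $\ga\in\GC$, are coderivations, and the compositions $\circ_i$ are maps of coalgebras. In particular $\sI(n)$ is a subcomplex, $\ad_X$ is a coderivation for $X\in\sI(1)$, and
\begin{equation}\label{hopf}
Y\circ_iZ-(Y\circ_i1_k)(1_n\circ_iZ)\in\sI(n+k-1)\qquad\text{for }Y\in\sI(n),\ Z\in\sI(k).
\end{equation}

We use superscripts for compositions with edgeless graphs and for relabellings; for example $Y^{12,3}=Y\circ_11_2$ and $Y^{1,2}=1_2\circ_1Y$ in $\sG(3)$. These operations commute with $\delta$ and with products. They define a second differential
$$
\p:\sI(n)\to\sI(n+1),\qquad \p Y:=1_2\circ_2Y+\sum_{i=1}^n(-1)^i\,Y\circ_i1_2+(-1)^{n+1}1_2\circ_1Y.
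$$

\subsection{From graphs to the Drinfeld-Kohno Lie algebras}
The Lie algebra $\ft_n$ has generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq n$, of weight $1$, and relations $[t_{ij},t_{kl}]=0=[t_{ij},t_{ik}+t_{jk}]$ for distinct indices. Since $\delta$ is a coderivation of $\odot^\bullet\sI(n)$ which kills $1_n$, it makes $\sI(n)[-1]$ an $L_\infty$ algebra. Thus $H(\sI(n))[-1]$ is a graded Lie algebra, in which the bracket of cocycles $Y,Z$ of degree $-1$ is the class of $\delta(YZ)$. The following lemma is due to \v Severa and Willwacher, who sketch a related direct argument in \cite[Appendix B]{SW}.

\begin{lemma}\label{DK}
The cohomology of $\sI(n)$ lies in degree $-1$, and $t_{ij}\mapsto e_{ij}$ identifies it with $\ft_n$. The elements $t_{1n},\dots,t_{n-1,n}$ generate a Lie subalgebra freely.
\end{lemma}

\begin{proof}
We have $\sI(n)=\sI(n-1)\oplus\sF$ as complexes, where $\sF$ is spanned by the blocks which meet the vertex $n$, and $\sI(0):=0$. The subcomplex $\odot^{\geq1}\sF\subset\sG(n)$ is acyclic in weights $\geq2$. To see this, write it as $U_1\oplus U_{\geq2}$ according to the valence of the vertex $n$. Then $U_1$ is a subcomplex. The component $U_{\geq2}\to U_1$ of $\delta$ moves all edges at $n$ to the new internal vertex. It is bijective, the inverse being the contraction of the only edge at $n$.

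Let $\ff$ be the free Lie algebra on the $e_{in}$, $i<n$. We show by induction on the weight $w$ that $\ff\to H(\sF)[-1]$ is bijective. This is clear for $w=1$. For $w\geq2$ filter the weight $w$ part of $\odot^{\geq1}\sF/\sF$ by the number of blocks. By induction the first page is the weight $w$ part of the Chevalley-Eilenberg complex $\cdots\to\wedge^3\ff\to\wedge^2\ff$. By (A) its cohomology lies in the last term, and the bracket identifies it with the weight $w$ part $\ff_w$ of $\ff$. So the quotient has cohomology $\ff_w$. The connecting map to $H(\sF)$ is bijective by the first paragraph. It sends $YZ$ to $\delta(YZ)$, so it is the map in question.

The $e_{ij}$ satisfy the relations of $\ft_n$, because $e_{12}e_{34}$ and $(e_{13}+e_{23})e_{12}=e_{12}\circ_1e_{12}$ are closed. We get linear maps $\ft_{n-1}\oplus\ff\to\ft_n\to H(\sI(n))[-1]$. The first is onto, since the relations make the image of $\ff$ an ideal. The composite is bijective by induction on $n$. Hence both maps are bijective.
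\end{proof}

Superscripts and $\p$ induce the usual operations on the $\ft_n$. The Lie algebras $\ft_1$ and $\ft_2$ vanish in weights $\geq2$. As $t_{12}+t_{13}+t_{23}$ is central, $\ft_3$ agrees in these weights with the free Lie algebra on any two of its generators.

By definition, $\grt$ consists of the Lie series $\psi$ in $x=t_{12}$ and $y=t_{23}$, with terms of weight $\geq3$, such that
\begin{equation}\label{grt}
\p\psi=0,\qquad\psi^{1,2,3}+\psi^{3,2,1}=0,\qquad\psi^{1,2,3}+\psi^{2,3,1}+\psi^{3,1,2}=0.
\end{equation}
(There are no non-zero solutions of lower weight.) Its Lie bracket is the Ihara bracket
$$
\langle\psi,\psi'\rangle:=\theta_\psi\psi'-\theta_{\psi'}\psi+[\psi,\psi'],
$$
where $\theta_\psi$ is the derivation with $\theta_\psi x=0$ and $\theta_\psi y=[y,\psi]$.

\subsection{Graphs with legs}
In weights $\geq2$ every block has an internal vertex, and we call its edges at external vertices {\em legs}. Let $\sL(r)\subset\sI(r)$ be spanned by the blocks with exactly one leg at each external vertex. It is a subcomplex, since a univalent vertex has no admissible splitting. The comparison \eqref{compare} below is of the kind introduced for long knots and string links in \cite{Tu,ST}.

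\begin{lemma}\label{legs}
The following holds in each weight $w\geq3$.
\begin{itemize}
\item[(i)] $H^i(\sL(r))=0$ for $r\geq2$ and $i\leq2-r$.
\item[(ii)] $H^{\leq0}(\sL(1))=0$ and $H^1(\sL(1))\simeq\ker(\p:\ft_3\to\ft_4)$. The isomorphism sends a cocycle $Y$ to the class of $\p T$, for any $X\in\sI(1)$ and $T\in\sI(2)$ with $\delta X=Y$ and $\delta T=\p X$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r\geq1$. Let $p=(p_1,\dots,p_r)$ run over the $r$-tuples of positive integers and put $|p|=\sum p_j$. Divide the external vertices of $\sI(|p|)$ into consecutive groups of sizes $p_1,\dots,p_r$. Applying the formula for $\p$ to the $j$-th group alone gives commuting differentials $\p_1,\dots,\p_r$ on $C:=\bigoplus_p\sI(|p|)[-|p|]$. We compute the total cohomology of $(C,\delta,\p_1,\dots,\p_r)$ in two ways. The degrees of blocks of weight $w$ are bounded, so both spectral sequences converge.

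Taking $\delta$ first, Lemma \ref{DK} leaves the complex $\ft^{(r)}:=\bigoplus_p\ft_{|p|}$. We grade it by $|p|$, which is the total degree plus one.

Now take the $\p_j$ first. A block is a graph with legs together with a map from its legs to the external vertices, that is,
$$
\sI(n)=\bigoplus_k\sL(k)\otimes_{\bS_k}(\K^n)^{\otimes k},
$$
and the $\p_j$ act on the second factor only. If we prescribe the group in which each leg ends, this factor becomes the complex $W_{k_1}\otimes\cdots\otimes W_{k_r}$, where $k_j$ legs end in the $j$-th group. By (B) the cohomology is therefore $\bigoplus_p\sL(|p|)^{\mathrm{alt}}[-|p|]$, where ``alt'' means antisymmetric within each group. This space is a subcomplex of $C$ killed by all $\p_j$, so its inclusion is a quasi-isomorphism. Hence for every integer $N$
\begin{equation}\label{compare}
\bigoplus_pH^{N-1-|p|}\big(\sL(|p|)\big)^{\mathrm{alt}}\simeq H^N(\ft^{(r)}).
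\end{equation}

(i) The summand with $p=(1,\dots,1)$ is $H^{N-1-r}(\sL(r))$. So it suffices to show that, for $r\geq2$, the complex $\ft^{(r)}$ has no non-zero cocycles of degree $N\leq3$. Only $N=3$ and $r=2,3$ need attention. Write an element of $\ft_3$ as $\alpha(t_{13},t_{23})$, and let $x_i=t_{i4}$, $i=1,2,3$. These are free variables by Lemma \ref{DK}.

For $r=3$ the equations $\p_1\alpha=\p_2\alpha=0$ say that $\alpha$ is additive in each argument. So it is bilinear, and it vanishes because $w\geq3$.

For $r=2$ a cocycle has two components, with $p=(2,1)$ and $p=(1,2)$. By symmetry it is enough to treat the first one, $\alpha$. The $(3,1)$ component of the cocycle equation reads
$$
\alpha(x_2,x_3)-\alpha(x_1+x_2,x_3)+\alpha(x_1,x_2+x_3)-\alpha(x_1,x_2)=0,
$$
an equation also solved in \cite[\S 2]{AT}. It says that $\alpha$ is a cocycle in $W_w^2$, so by (B) it is a multiple of $(x_1+x_2)^w-x_1^w-x_2^w$. When $x_1$ and $x_2$ commute, the Lie polynomial $\alpha$ vanishes and this expression does not. Hence $\alpha=0$.

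(ii) Take $r=1$ and $N\leq3$ in \eqref{compare}. By (i) the left side is $H^{N-2}(\sL(1))$. The right side is zero for $N\leq2$ and is $\ker(\p:\ft_3\to\ft_4)$ for $N=3$. The elements $X$ and $T$ exist because $\p Y=0$ and $\sI(1)$, $\sI(2)$ are acyclic in weight $w$. The total differential of $X-T$ is $(Y+\p X)-(\p X-\p T)=Y+\p T$, which gives the stated formula after an overall change of sign.
\end{proof}

For $\ga\in\GC$ let $\chi\ga\in\sL(1)$ be the sum of all ways of attaching a leg to a vertex of $\ga$, with the leg written first. Its weight is the loop order of $\ga$. The splitting used in the next proof is known from \cite[Theorem 1]{TW}; see also the transfer map of \cite{CGP2}.

\begin{lemma}\label{hair}
The map $\chi:H^i(\GC)\to H^{i+1}(\sL(1))$ is injective for all $i$. For $i=0$ it is onto in every weight $g\geq3$.
\end{lemma}

\begin{proof}
Consider connected admissible graphs with $g$ loops and $j$ unlabelled legs. They span the $g$-loop part of $\GC$ for $j=0$, and the weight $g+j-1$ part of $\sL(j)_{\bS_j}$ for $j\geq1$. Record a leg at the vertex $v$ by an odd variable $\eta_v$, and let $n_v$ be the number of edges at $v$ which are not legs. Since $\eta_v^2=0$, we have $n_v\geq2$. Put
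$$
\chi:=\sum_v\eta_v,\qquad\tau:=\sum_v(n_v-2)\frac{\p}{\p\eta_v}.
$$
Both operators preserve admissibility, and
$$
\chi\tau+\tau\chi=\sum_v(n_v-2)=2g-2.
$$

Both also anticommute with $\delta$. Indeed, $\delta$ is a sum over the vertices $v$ and the divisions of the $n_v$ edges at $v$ into two non-empty sets. Each summand splits $v$ into $v'$ and $v''$, substitutes $\eta_{v'}+\eta_{v''}$ for $\eta_v$, and multiplies by the new odd edge; the inadmissible terms cancel in pairs as before. The substitution commutes with $\chi$, and it commutes with $\tau$ because $(n_{v'}-2)+(n_{v''}-2)=n_v-2$.

On $\GC$ we have $\tau\chi=2g-2$, which proves injectivity. If $Y\in\sL(1)$ is a cocycle of degree $1$, then $\chi Y$ is a cocycle of degree $0$ with two legs. It is exact by Lemma \ref{legs}(i), so $(2g-2)Y$ is cohomologous to $\chi\tau Y$.
\end{proof}

\subsection{From graph cocycles to $\grt$}
Given a cocycle $\ga\in\GC$ of degree $0$, choose $X\in\sI(1)$ of degree $0$ and $T\in\sI(2)$ of degree $-1$ with
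\begin{equation}\label{zigzag}
\delta X=\chi\ga,\qquad\delta T=\p X.
\end{equation}
Let $\psi_\ga\in\ft_3$ be the class of $\p T$. By Lemma \ref{legs} it depends only on the class of $\ga$.

\begin{proposition}\label{main}
One has $H^{<0}(\GC)=0$, and $\ga\mapsto\psi_\ga$ is an isomorphism of Lie algebras $H^0(\GC)\to\grt$.
\end{proposition}

\begin{proof}
By Lemmas \ref{legs} and \ref{hair} the negative cohomology vanishes, and $\ga\mapsto\psi_\ga$ is a bijection onto the solutions of $\p\psi=0$ of weight $\geq3$. As $\p X$ is symmetric, we may take $T$ symmetric. Then $\p T=c_1-c_3$, where the elements $c_k:=T^{ij,k}+T^{i,j}$, $\{i,j,k\}=\{1,2,3\}$, are permuted by $\bS_3$. So the other two equations in \eqref{grt} hold as well, and the image is $\grt$. It remains to compare the brackets.

\smallskip

{\em 1st step: a derivation of $\sG$.} Since $d\ga=0$ and $R_\ga h=\chi\ga$, we have $[\delta,R_\ga]=\ad_{\chi\ga}$. Hence
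$$
D:=R_\ga-\ad_X
$$
commutes with $\delta$. (This is a variant of the action of $\GC$ on $\sG$ in \cite{Wi}.) It is a derivation of the operad $\sG$ and a coderivation of each $\sG(n)$, and $D1_2=\p X=\delta T$.

Suppose that $c\in\sI(n)$ has degree $-1$ and $\delta c=D1_n$. Multiplication by $c$ is a coderivation, so
$$
D_cY:=DY-\delta(cY)-c\,\delta Y
$$
is a coderivation which commutes with $\delta$ and kills $1_n$. Therefore $D_c$ preserves $\sI(n)$, and $D_c(YZ)-(D_cY)Z-Y(D_cZ)$ lies in $\sI(n)$ for $Y,Z\in\sI(n)$. Applying $\delta$ to this element, for cocycles $Y$ and $Z$, shows that $D_c$ induces a derivation of $\ft_n$.

\smallskip

{\em 2nd step: the derivation $\theta_\psi$.} Write $\psi=\psi_\ga$. For $Y\in\sG(2)$ put $A(Y):=Y\circ_11_2+1_2\circ_1Y$, and define $B(Y)$ in the same way with $\circ_2$. The elements $a:=A(T)$ and $b:=B(T)$ satisfy $\delta a=\delta b=D1_3$. Their difference $q:=b-a=\p T$ represents $\psi$, so $D_a-D_b=[\psi,\ ]$ on $\ft_3$.

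Let $e=e_{12}\in\sI(2)$. From $D(1_2\circ_1e)=\delta(T\circ_1e)+1_2\circ_1De$ and $T\circ_1e=T^{12,3}e^{1,2}$ we get
$$
D_a(e^{1,2})=(D_Te)^{1,2}.
$$
The cocycle $D_Te\in\sI(2)$ has weight $>1$, so it is exact. Thus $D_ax=0$. In the same way $D_by=0$, whence $D_ay=[\psi,y]$. We conclude that $D_a=-\theta_\psi$ on Lie polynomials in $x$ and $y$.

\smallskip

{\em 3rd step: the commutator.} Let $\ga'$ be a second cocycle, with data $X',T',D',a',b',q',\psi'$. We claim that
$$
X'':=R_\ga X'-R_{\ga'}X-\ad_XX',\qquad T'':=DT'-D'T-\delta(TT')
$$
solve \eqref{zigzag} for the cocycle $[\ga',\ga]$. The element $X''$ is primitive by \eqref{hopf}. The element $T''$ is the difference of the primitive elements $D_TT'$ and $D'T-(D'1_2)T$. Using $[\delta,R_\ga]=\ad_{\chi\ga}$ we find $\delta X''=[R_\ga,R_{\ga'}]h=\chi[\ga',\ga]$. Finally $[D,D']=R_{[\ga',\ga]}-\ad_{X''}$, so $\delta T''=[D,D']1_2=\p X''$. This proves the claim.

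As $D$ and $D'$ are derivations of the operad,
$$
Da'-D'a=A(DT'-D'T)+\delta(T\circ_1T'-T'\circ_1T).
$$
By \eqref{hopf}, the element $A(TT')+T\circ_1T'-T'\circ_1T$ equals $aa'$ modulo $\sI(3)$. The same holds for $B$, with $\circ_2$ in place of $\circ_1$. Hence, modulo $\delta\sI(3)$,
$$
A(T'')\equiv Da'-D'a-\delta(aa'),\qquad B(T'')\equiv Db'-D'b-\delta(bb').
$$
Subtracting, and using $bb'-aa'=aq'-a'q+qq'$, we obtain
$$
\p T''\equiv D_aq'-D'_{a'}q-\delta(qq').
$$
By the second step this says that $\psi_{[\ga',\ga]}=-\theta_\psi\psi'+\theta_{\psi'}\psi-[\psi,\psi']=\langle\psi',\psi\rangle$.
\end{proof}

\subsection{Remark}
The proof also shows that in weights $\geq3$ the first equation in \eqref{grt} implies the other two. This is Furusho's theorem \cite{Fu}, which is a by-product of \cite{Wi} as well.

\section{\bf The action on quantum BV structures}

\subsection{Graphs as $L_\infty$ derivations}
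Let $\nabla$ be left multiplication by $\sum_{i<j}e_{ij}$ on $\Gra(n)$. It is a derivation of the operad $\Gra$ with $\nabla^2=0$ and $\nabla m=0$, and adding an edge preserves connectedness and admissibility. So $\GC[[u]]$ is a dg Lie algebra with the differential $d_u:=d+u\nabla$. This is the graph complex of \cite{MW}.

In linear Darboux coordinates $(x^a,\xi_a)$ on $M$ we have $\Delta=\sum_a\p^2/\p x^a\p\xi_a$. If $\pi:V^{\otimes n}\to V$ is the product, the Leibniz rule gives
\begin{equation}\label{leibniz}
\Delta\circ\pi=\pi\circ\Big(\sum_i\Delta_i+\sum_{i<j}\Delta_{ij}\Big).
\end{equation}
Here $\Delta_i$ applies both derivatives to the $i$-th factor, and $\Delta_{ij}$ applies one to each of the factors $i$ and $j$. These operators are odd and have constant coefficients, so they anticommute. For $\Ga\in\Gra(n)$ let $\Phi_\Ga$ be the operator obtained by substituting $\Delta_{ij}$ for $e_{ij}$ in $\Ga$ and then applying $\pi$. By the Leibniz rule this is a representation of $\Gra$ in $V$. One has $\Phi_{e_{12}}(f,g)=(-1)^{|f|}\{f,g\}$, and \eqref{leibniz} says that $[\Delta,\Phi_\Ga]=\Phi_{\nabla\Ga}$.

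Summing $\Phi_\ga$ over all numberings of the vertices of $\ga$, we get a $\K[[u]]$-linear map of Lie algebras $\ga\mapsto\Phi(\ga)$ from unlabelled graphs to coderivations of $\odot^{\geq1}(V[2])$. The coderivation $Q:=u\Delta+\Phi(m)$ encodes the dg Lie algebra $V[1]$, and $[Q,\Phi(\ga)]=\Phi(d_u\ga)$. Thus
$$
\Phi:(\GC[[u]],d_u)\longrightarrow\big(\mathrm{Coder}(\odot^{\geq1}(V[2])),[Q,\ ]\big)
$$
is a morphism of dg Lie algebras. An $L_\infty$ action on $V[1]$ by $L_\infty$ derivations is, by definition, an $L_\infty$ morphism into its target.

\subsection{Proof of the Main Theorem}
Setting $u=0$ is a surjection of dg Lie algebras $\GC[[u]]\to\GC$. Its kernel has a complete filtration with quotients $u^k\GC$, $k\geq1$. By Proposition \ref{main} these have no cohomology in degrees $\leq1$, so neither does the kernel. Therefore
$$
H^{<0}(\GC[[u]],d_u)=0,\qquad H^0(\GC[[u]],d_u)\simeq H^0(\GC)\simeq\grt .
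$$

Let $\fh\subset\GC[[u]]$ be the dg Lie subalgebra formed by the elements of negative degree and the cocycles of degree $0$. Its cohomology is $\grt$, placed in degree $0$. Give $u$ the loop order $-1$, so that $d_u$ preserves the loop order. If $\ga$ has $n$ vertices and $u^k\ga$ has degree $i$ and loop order $\ell$, then $n+k=i+\ell+1$. As $n\geq4$, each $\fh^i$ is a product of finite dimensional pieces of loop orders $\ell\geq3$.

Homotopy transfer, with a contraction which preserves the loop order, now gives an $L_\infty$ quasi-isomorphism $\grt\to\fh$; the transferred higher brackets on $\grt$ vanish for degree reasons. The composite
$$
\grt\longrightarrow\fh\subset\GC[[u]]\stackrel{\Phi}{\longrightarrow}\mathrm{Coder}(\odot^{\geq1}(V[2]))
$$
is the required universal $L_\infty$ action.

To integrate it, note that $\fh^0$ is pro-nilpotent and that the derivations in $\Phi(\fh^0)$ have no linear term. So the group $\exp(\fh^0)$ acts on $V[1]$ by $L_\infty$ automorphisms $F$. It acts on formal solutions, and on their gauge equivalence classes, by the $\hbar$-adically convergent series
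$$
F\cdot S=\sum_{n\geq1}\frac1{n!}F_n(S,\dots,S).
$$
Let $\nu\in\fh^{-1}$ and $f=\Phi(\nu)$, so that $\Phi(d_u\nu)=Qf+fQ$. For a formal solution $S$ put $S_t:=\exp(t\Phi(d_u\nu))\cdot S$. This is a family of formal solutions, polynomial in $t$ modulo each power of $\hbar$. Since $S_t$ solves the master equation, the term $fQ$ does not contribute to its derivative, and
$$
\frac{dS_t}{dt}=u\Delta\lambda_t+\{S_t,\lambda_t\},\qquad\lambda_t:=\sum_{n\geq1}\frac1{n!}f_n(S_t,\dots,S_t).
$$
The right side is an infinitesimal gauge transformation, so $S_1$ is gauge equivalent to $S$. Hence the normal subgroup $\exp(d_u\fh^{-1})$ fixes every gauge equivalence class, and the action descends to
$$
\exp(\fh^0)/\exp(d_u\fh^{-1})=\exp(\grt)=\GRT .
$$
This completes the proof. \hfill$\square$

\end{document}
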